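\documentclass[10pt,prd,aps,amssymb,amsmath,tightenlines]{revtex4}

\newcommand{\cP}{\ensuremath{\mathcal{P}}}
\newcommand{\cT}{\ensuremath{\mathcal{T}}}
\newcommand{\cC}{\ensuremath{\mathcal{C}}}
\newcommand{\cF}{\ensuremath{\mathcal{F}}}
\newcommand{\e}{\ensuremath{\eta}}
\newcommand{\eb}{\ensuremath{\bar{\eta}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{im}}

\begin{document}

\title{$\cP\cT$-Symmetric Representations of Fermionic and Grassmann Algebras
in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bender and Klevansky studied matrices satisfying $\e^2=0$ and
$\e\eb+\eb\e=\alpha{\bf 1}$, where $\eb$ is the $\cP\cT$ reflection of $\e$ and
$\cT^2=-{\bf 1}$, and concluded that $\alpha=1$ is impossible. This paper shows
that $\alpha=1$ occurs precisely when the dimension is a multiple of four. It
then treats any number of modes, with any mixture of the values $\alpha=1,-1,0$
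and either sign of $\cT^2$. In every dimension we decide whether a representation
exists and find the exact number of free parameters, both for all
representations and for the faithful ones. In dimension $4m$ each of the three
one-mode algebras has $12m^2$ real parameters. With two or more Grassmann modes,
all products of two Grassmann generators vanish except on a set of
representations of smaller dimension. We also obtain existence criteria and
parameter counts when $\eb$ is the $\cP\cT$ adjoint of $\e$.
\end{abstract}

\maketitle

\section{Introduction}
\label{s1}

Jones-Smith and Mathur formulated $\cP\cT$ quantum mechanics for systems with odd
time reversal, $\cT^2=-{\bf 1}$ \cite{JM}. Bender and Klevansky \cite{BK} used
this formalism to look for $4\times4$ matrices with $\e^2=0$ and
$\e\eb+\eb\e=\alpha{\bf 1}$, where
\begin{equation}
\eb=\Theta\e\Theta^{-1},\qquad\Theta=\cP\cT.
\label{e1}
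\end{equation}
They reported a ten-parameter family for $\alpha=0$, an eight-parameter family
for $\alpha=-1$, and no solution for $\alpha=1$. Later work replaced the
reflection (\ref{e1}) by an adjoint. Cherbal and Trifonov \cite{CT} obtained
$\alpha=-1$ with the $\cP\cT$ adjoint and $\alpha=1$ with the $\cC\cP\cT$
adjoint; these are the abnormal and ordinary algebras of Ref.~\cite{M1}. Beygi,
Klevansky, and Bender \cite{BKB} constructed two- and four-dimensional families
for both adjoints. The matrix constructions in these papers concern a single mode
and particular families of small matrices.

Here we allow any number of modes and make no ansatz. Let $\Theta$ be an
antilinear map of $\mathbb{C}^d$ with $\Theta^2=\epsilon{\bf 1}$, $\epsilon=\pm1$.
(If $\cP^2={\bf 1}$ and $[\cP,\cT]=0$, then $\Theta^2=\cT^2$.) We study the algebra
\begin{equation}
\e_i\e_j+\e_j\e_i=0,\qquad\e_i\eb_j+\eb_j\e_i=\alpha_i\delta_{ij}{\bf 1}.
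\label{e2}
\end{equation}
There are $p$ modes with $\alpha_i=1$, $q$ modes with $\alpha_i=-1$, and $z$
Grassmann modes with $\alpha_i=0$. We list the $n=p+q$ fermionic modes first. Any
constant matrix of anticommutators $\e_i\eb_j+\eb_j\e_i$ is Hermitian by
(\ref{e1}), so a linear change of the $\e_i$ brings it to the form (\ref{e2}). We
call a representation {\it faithful} if the $4^{n+z}$ ordered monomials in the
$\e_i$ and $\eb_i$ are linearly independent.

The results are expressed in terms of
\begin{equation}
\tau=\epsilon(-1)^{(p-q)(p-q-1)/2},\qquad
\kappa=\begin{cases}1&(\tau=1),\\2&(\tau=-1),\end{cases}\qquad
\ell=\frac{d}{2^n},\qquad
\nu(\ell)=\kappa^2\left\lfloor\frac{\ell^2}{4\kappa^2}\right\rfloor.
\label{e3}
\end{equation}
The {\it number of parameters} of a set of representations is its dimension as a
real semialgebraic set of matrices. Equivalent representations are not
identified, as in Ref.~\cite{BK}.

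\medskip\noindent{\bf Theorem 1.} {\it The algebra (\ref{e1})--(\ref{e2}) has a
$d$-dimensional representation if and only if $\kappa2^n$ divides $d$. It has a
faithful one if and only if, in addition, $d\geq\kappa2^n4^z$. For $z=0$ the
representation is unique up to a similarity transformation commuting with
$\Theta$, and there are $d^2-\ell^2$ parameters.}

\medskip\noindent{\bf Theorem 2.} {\it Let $z\geq1$ and let $\kappa2^n$ divide $d$.

(a) The set of all representations has exactly
\begin{equation}
D=d^2-\ell^2+(2z+1)\,\nu(\ell)
\label{e4}
\end{equation}
parameters.

(b) If $z\geq2$, the representations in which some product of two Grassmann
generators is nonzero have fewer than $D$ parameters.

(c) The possible ranks of the product of all $2z$ Grassmann generators are $2^na$,
where $a$ is a multiple of $\kappa$ and $0\leq4^za\leq\ell$. The representations
with a given $a$ have exactly
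\begin{equation}
D_a=D-\left[(2z-3)4^{z-1}+1\right]a\,(2\ell-4^za)
\label{e5}
\end{equation}
parameters. The faithful representations are those with $a>0$. When they exist,
they have $D_\kappa$ parameters.}

\medskip
For $z=0$, Theorem 1 is the classification of real and quaternionic Clifford
modules \cite{ABS} in the present language. We derive it because it corrects the
conclusion of Ref.~\cite{BK} and fixes our notation. The minimal size of a
faithful complex representation of the two-generator Grassmann algebra is also
known \cite{M2}. The main new result is Theorem 2. Grassmann algebras are not
semisimple, and with three or more generators their classification problem is
wild, so the count cannot be read from a list of normal forms.

The closest results known to us concern commuting matrices. Levy \cite{L} studied
commuting pairs of square-zero matrices in characteristic two. Levy, Ngo, and
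\v{S}ivic \cite{LNS} proved that commuting $k$-tuples of nilpotent complex
$\ell\times\ell$ matrices form a variety of dimension
$(k+1)\lfloor\ell^2/4\rfloor$ for $k\geq7$ and $\ell\geq4$. We borrow their device
of fixing a member of maximal rank. The anticommuting problem needs a different
estimate for the other members, and ours holds for every $k$ and $\ell$.

In Sec.~\ref{s2} we give a $4\times4$ representation with $\alpha=1$. In
Sec.~\ref{s3} we prove Theorems 1 and 2, and in Sec.~\ref{s4} we apply the same
methods to the $\cP\cT$ adjoint.

\section{Four-dimensional representations of $\e$ and $\eb$}
\label{s2}

In the conventions of Refs.~\cite{JM,BK}, $\cP\psi=S\psi$ and $\cT\psi=Z\psi^*$,
where
\begin{equation}
S=\begin{pmatrix}{\bf 1}_2&0\\0&-{\bf 1}_2\end{pmatrix},\qquad
Z=\begin{pmatrix}e&0\\0&e\end{pmatrix},\qquad
e=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\label{e6}
\end{equation}
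Thus $\eb=(SZ)\e^*(SZ)^{-1}$ with $SZ={\rm diag}(e,-e)$. If the four blocks of $\e$
are real multiples of ${\bf 1}_2$, the reflection just reverses the sign of the
off-diagonal blocks. Take
\begin{equation}
\e=\frac12\begin{pmatrix}{\bf 1}_2&{\bf 1}_2\\-{\bf 1}_2&-{\bf 1}_2\end{pmatrix},
\qquad
\eb=\frac12\begin{pmatrix}{\bf 1}_2&-{\bf 1}_2\\{\bf 1}_2&-{\bf 1}_2\end{pmatrix}.
\label{e7}
\end{equation}
Both matrices square to zero, and
\begin{equation}
\e\eb+\eb\e=
\frac12\begin{pmatrix}{\bf 1}_2&-{\bf 1}_2\\-{\bf 1}_2&{\bf 1}_2\end{pmatrix}+
\frac12\begin{pmatrix}{\bf 1}_2&{\bf 1}_2\\{\bf 1}_2&{\bf 1}_2\end{pmatrix}={\bf 1}.
\label{e8}
\end{equation}
The conventional algebra therefore has a representation, and even a real one. The
value $\alpha=-1$ is realized by
\begin{equation}
\e=\begin{pmatrix}\sigma&0\\0&\sigma\end{pmatrix},\qquad
\sigma=\begin{pmatrix}0&1\\0&0\end{pmatrix},
\label{e9}
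\end{equation}
because $e\sigma e^{-1}=-\sigma^T$.

The search in Ref.~\cite{BK} could not find (\ref{e7}). In the ansatz used there
[its Eq.~(18)], every row of $\e$ is a multiple of the first. Then $\e$ and $\eb$
have rank at most one, and $\e\eb+\eb\e$ has rank at most two. In four dimensions
this excludes $\alpha=1$ and $\alpha=-1$ alike, so the eight-parameter family
reported there cannot satisfy $\e\eb+\eb\e=-{\bf 1}$. The same limitation of the
ansatz was noticed for the $\cP\cT$ adjoint in Ref.~\cite{BKB}.

\section{Representations for Any Number of Modes}
\label{s3}

We use the following standard facts \cite{BCR}. If all fibers of a semialgebraic
map have the same dimension, the dimension of the source is that of the image
plus that of a fiber. The real points of a complex variety defined over
$\mathbb{R}$ have real dimension at most the complex dimension of the variety.
Equality holds if the variety is smooth and irreducible and has a real point.

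We also use the elementary structure of an antilinear map $J$ of
$\mathbb{C}^\ell$ with $J^2=\pm{\bf 1}$. For the upper sign $J$ is complex
conjugation in some basis. For the lower sign there is a basis of Kramers pairs
$v,Jv$, so every $J$-invariant subspace has even dimension. In both cases $J$ is
unique up to similarity, and the matrices commuting with $J$ are a real form of
the complex matrices, of real dimension $\ell^2$.

\subsection{Fermionic modes}
\label{ss31}

For $j\leq n$ the operators $\e_j$ and $\alpha_j\eb_j$ obey the canonical
anticommutation relations. They generate the full matrix algebra of a Fock space
$\cF$ of dimension $2^n$. Hence
\begin{equation}
\mathbb{C}^d=\cF\otimes W,\qquad\e_j=c_j\otimes{\bf 1},\qquad
\eb_j=\bar c_j\otimes{\bf 1}\qquad(j\leq n),
\label{e10}
\end{equation}
where $\dim W=\ell$. Let $\Omega\in\cF$ be the vacuum, $c_j\Omega=0$.

The exchange $c_j\leftrightarrow\bar c_j$ preserves the relations, so it extends
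to an antilinear automorphism of this matrix algebra. By the Skolem--Noether
theorem it is conjugation by an antilinear map $\theta$ of $\cF$. Every
$\bar c_j$ annihilates $\theta\Omega$, so we may normalize $\theta$ by
$\theta\Omega=\bar c_1\cdots\bar c_n\Omega$. The linear map $\theta^2$ commutes
with all the generators and is therefore a scalar. Its value follows from
\begin{equation}
\theta^2\Omega=c_1\cdots c_n\,\bar c_1\cdots\bar c_n\,\Omega
=(-1)^{n(n-1)/2+q}\,\Omega=(-1)^{(p-q)(p-q-1)/2}\,\Omega.
\label{e11}
\end{equation}
The maps $\Theta$ and $\theta$ induce the same automorphism, so
\begin{equation}
\Theta=\theta\otimes J,\qquad J^2=\tau{\bf 1},
\label{e12}
\end{equation}
with $J$ antilinear on $W$. It follows that $\kappa$ divides $\ell$.

Conversely, if $\kappa$ divides $\ell$, such a $J$ exists. The map
$\theta\otimes J$ has square $\epsilon{\bf 1}$ and is thus similar to $\Theta$.
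Setting the Grassmann generators to zero gives a representation.

Since $J$ is unique up to similarity, the representations of the $n$ fermionic
modes form one orbit of the group of invertible matrices commuting with $\Theta$.
This group has dimension $d^2$. The stabilizer consists of the invertible
matrices on $W$ that commute with $J$, and it has dimension $\ell^2$. The orbit
therefore has $d^2-\ell^2$ parameters. This proves Theorem 1 except for the
statement on faithfulness.

\subsection{Reduction of the Grassmann modes}
\label{ss32}

The operator $\Gamma=\prod_{j\leq n}({\bf 1}-2\alpha_j\bar c_jc_j)$ squares to
${\bf 1}$ and anticommutes with every $c_j$ and $\bar c_j$. Each of its factors
changes sign under conjugation by $\theta$, so $i^n\Gamma$ commutes with $\theta$.
A matrix that anticommutes with all the fermionic generators is the tensor
product of $\Gamma$ with a matrix on $W$. We may therefore write, in a unique way,
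\begin{equation}
\e_{n+j}=i^n\Gamma\otimes(x_{2j-1}+ix_{2j}),\qquad
\eb_{n+j}=i^n\Gamma\otimes(x_{2j-1}-ix_{2j}),
\label{e13}
\end{equation}
where the $k=2z$ matrices $x_1,\ldots,x_k$ commute with $J$. The remaining
relations in (\ref{e2}) become
\begin{equation}
x_ix_j+x_jx_i=0\qquad(1\leq i,j\leq k).
\label{e14}
\end{equation}
The total number of parameters is $d^2-\ell^2$ plus the number of parameters in
the solutions of (\ref{e14}) that commute with $J$.

There is a simple family of solutions. Choose a $J$-invariant subspace
$U\subset W$ of dimension $r\leq\ell/2$, where $\kappa$ divides $r$. Let each
$x_j$ commute with $J$, map $W$ into $U$, and annihilate $U$. Then
\begin{equation}
x_ix_j=0\qquad\hbox{for all }i,j.
\label{e15}
\end{equation}
The subspace $U$ ranges over a real or quaternionic Grassmannian of real dimension
$r(\ell-r)$. Each $x_j$ contributes another $r(\ell-r)$ parameters, and a generic
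$x_1$ determines $U$ as its image. The largest allowed value of $r(\ell-r)$ is
$\nu(\ell)$. We thus have a family with
\begin{equation}
(k+1)\,\nu(\ell)
\label{e16}
\end{equation}
parameters. We must show that no family is larger.

\subsection{Pencils of quadratically nilpotent matrices}
\label{ss33}

In this subsection we impose no reality condition, and all dimensions are complex.
Fix an $\ell\times\ell$ matrix $x$ of rank $r$ with $x^2=0$. Let $Y$ be the variety
of matrices $y$ such that, for every $\lambda$, the matrix $x+\lambda y$ has square
zero and rank at most $r$. We claim that
\begin{equation}
\dim Y\leq r(\ell-r).
\label{e17}
\end{equation}
We prove this by showing that $Y$ is isotropic for a symplectic form. Arguments of
this kind are familiar for nilpotent quiver varieties \cite{Lu}, almost-commuting
matrices \cite{GG}, and lines on contact manifolds \cite{Ke}.

Put $t=\ell-2r$ and use blocks of sizes $r,t,r$. In a suitable basis, $x$ and the
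general solution of $xy+yx=0$ are
\begin{equation}
x=\begin{pmatrix}0&0&{\bf 1}\\0&0&0\\0&0&0\end{pmatrix},\qquad
y=\begin{pmatrix}-u&f&w\\0&b&g\\0&0&u\end{pmatrix}.
\label{e18}
\end{equation}
For small $\lambda$ the upper right block ${\bf 1}+\lambda w$ of $x+\lambda y$ is
invertible. The rank condition then says that its Schur complement vanishes:
\begin{equation}
\lambda\begin{pmatrix}0&b\\0&0\end{pmatrix}
-\lambda^2\begin{pmatrix}g\\u\end{pmatrix}({\bf 1}+\lambda w)^{-1}
\begin{pmatrix}-u&f\end{pmatrix}=0.
\label{e19}
\end{equation}
Expanding in $\lambda$, we find
\begin{equation}
b=0,\qquad uw^ju=0,\quad uw^jf=0,\quad gw^ju=0,\quad gw^jf=0\qquad(j\geq0).
\label{e20}
\end{equation}
The upper right block of $y^2=0$ gives
\begin{equation}
wu-uw+fg=0.
\label{e21}
\end{equation}
In the commuting problem of Ref.~\cite{LNS} the diagonal blocks of $y$ are forced
to vanish. Here $u$ can be nonzero; it is nonzero whenever $xy\neq0$.

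Let $I\subset\mathbb{C}^r$ be the span of the columns of all the matrices $w^ju$
and $w^jf$. By this definition and (\ref{e20}),
\begin{equation}
wI\subset I,\qquad\im u+\im f\subset I\subset\ker u\cap\ker g.
\label{e22}
\end{equation}
Each irreducible component of $Y$ has a dense open subset that is smooth and on
which $\dim I$ is constant. Take a holomorphic curve in this subset, with parameter
$s$, and denote the derivative at $s=0$ by a dot. We can write $I(s)=G(s)I(0)$,
where $G(s)$ is invertible and holomorphic and $G(0)={\bf 1}$. Put $\xi=\dot G$.

For all $s$, the matrix $G^{-1}wG$ preserves $I(0)$, and $G^{-1}f$ has its image in
$I(0)$. Differentiating, we see that $\dot w-[\xi,w]$ preserves $I=I(0)$ and that
$\dot f-\xi f$ has its image in $I$. By (\ref{e22}), the matrix
$u(\dot w-[\xi,w])$ maps $\mathbb{C}^r$ into $I$ and annihilates $I$, so it is
traceless. Also $g(\dot f-\xi f)=0$. Therefore
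\begin{equation}
\tr(u\dot w)+\tr(g\dot f)=\tr(u[\xi,w])+\tr(g\xi f)
=\tr\left[\xi\,(wu-uw+fg)\right]=0,
\label{e23}
\end{equation}
where the last step uses (\ref{e21}).

Thus the one-form $\tr(u\,dw)+\tr(g\,df)$ vanishes on the smooth open subset, and
so does its exterior derivative $\tr(du\wedge dw)+\tr(dg\wedge df)$. This two-form
is nondegenerate on the space of all $(u,w,f,g)$, which has dimension $2r^2+2rt$.
An isotropic subspace has at most half that dimension, namely
$r^2+rt=r(\ell-r)$. This proves (\ref{e17}).

\subsection{Grassmann algebra}
\label{ss34}

Let $X_r$ be the variety of complex solutions of (\ref{e14}) for which the largest
rank of a linear combination of the $x_j$ is $r$. Every such combination has square
zero, so $r\leq\ell/2$. Let $C$ be an irreducible component of $X_r$. The connected
groups $GL_\ell$ and $GL_k$ act on $X_r$ by conjugation and by linear recombination
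of the $x_j$, and so they preserve $C$. Hence $x_1$ has rank $r$ on a dense open
subset of $C$.

The square-zero matrices of rank $r$ form one conjugacy class. Its dimension is
$2r(\ell-r)$: there are $r(\ell-r)$ parameters for the image and $r(\ell-r)$ for
the map onto it. When $x_1=x$ is fixed, each of $x_2,\ldots,x_k$ lies in $Y$. From
(\ref{e17}) we obtain
\begin{equation}
\dim C\leq2r(\ell-r)+(k-1)\,r(\ell-r)=(k+1)\,r(\ell-r).
\label{e24}
\end{equation}

Now suppose that the $x_j$ commute with $J$. The largest rank is attained by a real
linear combination, since a nonzero polynomial cannot vanish at all real points.
The image of this combination is $J$-invariant, so $\kappa$ divides $r$. By
(\ref{e24}), the solutions that commute with $J$ have at most $(k+1)\nu(\ell)$ real
parameters. Together with (\ref{e16}), this proves Theorem 2(a).

For Theorem 2(b) it suffices to show that, when $k\geq3$, equality in (\ref{e24})
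forces (\ref{e15}) to hold on all of $C$. Assume equality. The fiber of $C$ over
$x_1=x$ then has an irreducible component $F\subset Y^{k-1}$ of dimension
$(k-1)r(\ell-r)$. By (\ref{e17}), $F$ is an irreducible component of $Y^{k-1}$, and
so it is a product of irreducible components of $Y$.

The connected group $GL_{k-1}$, acting on $x_2,\ldots,x_k$, preserves $F$. It
contains the permutations, so all the factors of $F$ are equal to one component
$L$ of $Y$. It also contains the maps $x_2\mapsto\beta x_2+\gamma x_3$ with
$\beta\neq0$, so $L$ is a linear space.

Conjugation by ${\rm diag}(\mu G,G',G)$, with $\mu\neq0$, $G\in GL_r$, and
$G'\in GL_t$, multiplies $x$ by $\mu$ and therefore preserves $Y$. These matrices
form a connected group, so they also preserve $L$. Their action is
\begin{equation}
(u,f,g,w)\mapsto(GuG^{-1},\ \mu GfG'^{-1},\ G'gG^{-1},\ \mu GwG^{-1}).
\label{e25}
\end{equation}
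For $G={\bf 1}$ and $G'=\mu'{\bf 1}$ the four blocks are multiplied by the distinct
characters $1$, $\mu/\mu'$, $\mu'$, and $\mu$. Hence $L$ is the direct sum of a $u$
part, an $f$ part, a $g$ part, and a $w$ part.

The $u$ part is a conjugation-invariant linear space of square-zero matrices. If it
were nonzero, it would contain a nonzero real Jordan matrix and its transpose.
Their sum is real, symmetric, and nonzero, so it is not nilpotent. Thus $u=0$ on
$L$. The $f$ part and the $g$ part are each either zero or the whole block, because
$GL_r\times GL_t$ acts irreducibly on each block. They cannot both be nonzero,
because (\ref{e21}) now reads $fg=0$.

It follows that $x$ and the members of $L$ are all supported in the first block
row, or all supported in the last block column, with zero diagonal blocks. In
either case the product of any two of them vanishes. The conjugates of
$\{x\}\times F$ have the same dimension as $C$ and are therefore dense in $C$. So
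(\ref{e15}) holds on $C$, and Theorem 2(b) is proved.

\subsection{Faithful representations}
\label{ss35}

Let $\Lambda$ be the exterior algebra on $k$ generators, and put $K=2^k=4^z$ and
$\Pi=x_1\cdots x_k$. A solution of (\ref{e14}) makes $W$ a $\Lambda$-module. By
(\ref{e13}), the product of all the Grassmann generators is a nonzero multiple of
${\bf 1}\otimes\Pi$. Its rank is $2^na$, where $a$ is the rank of $\Pi$. Since
$\Pi$ commutes with $J$, $a$ is a multiple of $\kappa$.

We need two standard properties of $\Lambda$.

(i) Every nonzero submodule of a free module $M$ has nonzero intersection with
$\Pi M$. To see this, multiply a nonzero element by the monomial complementary to
one of its terms of lowest degree.

(ii) A free module $M$ of rank $a$ is injective as well as projective. For any
module $M'$, the spaces of module maps $M\to M'$ and $M'\to M$ both have dimension
$a\dim M'$. This holds because $\Lambda$ is isomorphic to its dual.

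By (\ref{e10}) and (\ref{e13}), the representation is faithful exactly when
$\Lambda$ acts faithfully on $W$. By (i), this means that $a>0$.

Choose a $J$-invariant complement $E$ of $\ker\Pi$ and put $W_1=\Lambda E$. By (i),
the map $\Lambda\otimes E\to W_1$ is injective. So $W_1$ is free of rank $a$, and
$Ka\leq\ell$. By (ii), there is a module projection $\pi$ of $W$ onto $W_1$.
Replacing $\pi$ by $\frac12(\pi+J\pi J^{-1})$, we may assume that it commutes with
$J$. Its kernel $W_2$ gives a $J$-invariant splitting into submodules,
\begin{equation}
W=W_1\oplus W_2,\qquad W_1\ \hbox{free of rank }a,\qquad\Pi W_2=0,\qquad
\dim W_2=\ell'=\ell-Ka.
\label{e26}
\end{equation}
Conversely, every multiple $a$ of $\kappa$ with $Ka\leq\ell$ occurs. Take
$W_1=\Lambda\otimes\mathbb{C}^a$, with $J$ acting as complex conjugation on
$\Lambda$ and as an antilinear map of square $\tau$ on $\mathbb{C}^a$, and let the
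$x_j$ vanish on $W_2$. The choice $a=\kappa$ completes the proof of Theorem 1.

To obtain (\ref{e5}), we count solutions together with a splitting (\ref{e26}).
There are three contributions.
\begin{itemize}
\item The pair of complementary $J$-invariant subspaces has $2Ka\ell'$ parameters.
\item The free module structures on $W_1$ form one complex conjugacy class. By (ii)
its dimension is $K^2a^2-Ka^2$. It is smooth and contains a point commuting with
$J$, so it contributes $K(K-1)a^2$ real parameters.
\item The solutions on $W_2$ with $\Pi=0$ have $(k+1)\nu(\ell')$ parameters. The
upper bound is that of Sec.~\ref{ss34}, and the family (\ref{e15}) attains it.
\end{itemize}

We must subtract the freedom in the splitting of a given solution. Let
$W_1'\oplus W_2'$ be a second splitting. Then $\Pi W_1'=\im\Pi=\Pi W_1$, so (i)
gives $W_1'\cap W_2=0$ and $W_2'\cap W_1=0$. Thus $W_1'$ and $W_2'$ are the graphs
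of module maps $W_1\to W_2$ and $W_2\to W_1$ that commute with $J$. Conversely, any
two such graphs form a splitting. Indeed, the second graph intersects $W_1$, and
hence $\im\Pi$, only in zero, so by (i) it intersects the first graph only in zero.
By (ii), the freedom amounts to $2a\ell'$ parameters.

The solutions with a given $a$ therefore have
\begin{equation}
2Ka\ell'+K(K-1)a^2+(k+1)\nu(\ell')-2a\ell'=(K-1)\,a\,(2\ell-Ka)+(k+1)\nu(\ell')
\label{e27}
\end{equation}
parameters. The difference $\ell^2/4-\nu(\ell)$ depends only on $\ell$ modulo
$2\kappa$, and $2\kappa$ divides $Ka$. Hence
$\nu(\ell')=\nu(\ell)-\frac14Ka(2\ell-Ka)$. Substituting this into (\ref{e27}) and
adding $d^2-\ell^2$ gives (\ref{e5}). Finally, $D_a$ does not increase with $a$ in
the allowed range, so the faithful representations have $D_\kappa$ parameters. This
proves Theorem 2(c).

The bracket in (\ref{e5}) vanishes for $z=1$. For one Grassmann mode, then, every
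allowed rank gives a family of maximal size. For $z\geq2$ the bracket is positive,
and (\ref{e5}) measures how exceptional the faithful representations are.

\section{The $\cP\cT$ Adjoint}
\label{s4}

References \cite{CT,BKB} use, in place of (\ref{e1}), the adjoint with respect to
the $\cP\cT$ inner product. In the notation of Ref.~\cite{BKB} it is
\begin{equation}
\eb=S\e^\dag S.
\label{e28}
\end{equation}
We allow $S$ to be any Hermitian matrix with $S^2={\bf 1}$, and we denote the
multiplicities of its eigenvalues $\pm1$ by $d_\pm$. Then (\ref{e28}) is the adjoint
for the Hermitian form $\phi^\dag S\psi$, which has signature $(d_+,d_-)$. Only the
signature matters, so the case $d_-=0$ covers a positive $\cC\cP\cT$ inner product.

\medskip\noindent{\bf Theorem 3.} {\it Consider the algebra (\ref{e2}) with $\eb$
given by (\ref{e28}).

(a) For $q=0$ a representation exists if and only if $2^p$ divides both $d_+$ and
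$d_-$. For $q\geq1$ one exists if and only if $d_+=d_-$ and $2^n$ divides $d$. If
$z=0$ and representations exist, they have $d^2-\ell^2$ parameters.

(b) If $z\geq1$, $d_+=d_-$, and $\ell$ is an even integer, there are exactly
$d^2-\ell^2+(2z+1)\ell^2/4$ parameters.

(c) For a single Grassmann mode ($n=0$, $z=1$) and any $S$, the number of parameters
is $3d_+d_-$ if $\min(d_+,d_-)$ is even, and $3d_+d_--|d_+-d_-|$ if it is odd.}

\medskip
Part (a) belongs to the known theory of invariant forms on Clifford modules (see,
for example, Ref.~\cite{FM}). It shows that the $\cP\cT$ adjoint does not by itself
force $\alpha=-1$, the sign found in Ref.~\cite{BKB}. For instance, the matrix
(\ref{e9}) commutes with $S$ in (\ref{e6}) and gives $\alpha=1$.

\subsection{Fermionic modes}

Give $\cF$ the Hermitian form $h_0$ in which the states
$\bar c_{j_1}\cdots\bar c_{j_m}\Omega$, $j_1<\cdots<j_m$, are orthogonal and have
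squared norms $\alpha_{j_1}\cdots\alpha_{j_m}$. Then $\bar c_j$ is the adjoint of
$c_j$. The form $h_0$ is positive for $q=0$. For $q\geq1$ it has equally many
positive and negative directions.

In the decomposition (\ref{e10}), moving the operators across the inner product
shows that the form on $\mathbb{C}^d$ is $h_0\otimes h$, where $h$ is its restriction
to $\Omega\otimes W$. If $h$ has signature $(\ell_+,\ell_-)$, then
$d_\pm=2^p\ell_\pm$ for $q=0$, and $d_+=d_-$ for $q\geq1$. The converse follows from
Sylvester's law of inertia, with the Grassmann generators set to zero. Each
admissible signature of $h$ gives one orbit of $U(d_+,d_-)$, with stabilizer
$U(\ell_+,\ell_-)$ and dimension $d^2-\ell^2$. This proves (a).

\subsection{Grassmann modes}

The operator $\Gamma$ is self-adjoint. So (\ref{e13}) holds without the factor
$i^n$, and the $x_j$ are now self-adjoint for $h$. The self-adjoint matrices are
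again a real form of the complex matrices. By (\ref{e24}), the solutions of
(\ref{e14}) have at most $(k+1)\ell^2/4$ parameters.

For a self-adjoint solution of (\ref{e15}), the sum $U$ of the images of the $x_j$
is a totally null subspace. Its dimension $r$ is at most $\min(\ell_+,\ell_-)$. Such
subspaces have $2r(\ell-r)-r^2$ parameters. Given $U$, each $x_j$ corresponds to an
arbitrary Hermitian form on $W/U^\perp$, which has $r^2$ parameters, and generic
choices determine $U$. These solutions therefore have
\begin{equation}
r(2\ell-3r)+kr^2
\label{e29}
\end{equation}
parameters. Under the hypotheses of (b) we can take $\ell_+=\ell_-=r=\ell/2$. Then
(\ref{e29}) equals the upper bound, and (b) follows.

For (c) we have $k=2$ and $W=\mathbb{C}^d$. Put $m=\min(d_+,d_-)$ and
$t=|d_+-d_-|$. The matrix $\Pi=x_1x_2$ is skew-adjoint, so any complement $E$ of
$\ker\Pi$ is paired nondegenerately with $\im\Pi$. The form is then nondegenerate on
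$W_1=\Lambda E$. Otherwise its radical would be a nonzero submodule and would
contain a nonzero vector of $\im\Pi$ by property (i). We may thus take
$W_2=W_1^\perp$ in (\ref{e26}). The subspace $x_1W_1$ is totally null and has half
the dimension of $W_1$, so $W_1$ has signature $(2a,2a)$.

Put $m'=m-2a\geq0$, so that $\ell'=2m'+t$. The count of Sec.~\ref{ss35} now reads as
follows.
\begin{itemize}
\item The subspace $W_1$ ranges over a nonempty open subset of a complex
Grassmannian and has $8a\ell'$ real parameters.
\item The self-adjoint free structures on $W_1$ have $12a^2$ parameters. They
exist: on $\Lambda$, take $h(v,v')$ to be the coefficient of $x_1x_2$ in
$iv^\star v'$, where $\star$ conjugates scalars and reverses products, and form a
sum of $a$ copies.
\item On $W_2$, the condition $\Pi=0$ is the same as (\ref{e15}). For $k=2$ the
count (\ref{e29}) is $r(2\ell'-r)$. It is largest at $r=m'$, where it equals
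$m'(3m'+2t)$.
\item For a given solution, the possible subspaces $W_1$ are the graphs of all
complex module maps $W_1\to W_2$. We must subtract their $2a\ell'$ real parameters.
\end{itemize}
The total is
\begin{equation}
6a\ell'+12a^2+m'(3m'+2t)=3m(m+t)-m't=3d_+d_--m't.
\label{e30}
\end{equation}
The smallest possible $m'$ is $0$ for even $m$ and $1$ for odd $m$. This proves (c).
For Grassmann modes in the cases outside (b) and (c), we have only the upper bound
that follows from (\ref{e24}).

We end by returning to one mode with $\cT^2=-{\bf 1}$. For the reflection
(\ref{e1}), the value $\alpha=-1$ occurs in every even dimension, and $\alpha=1$
occurs in every dimension divisible by four. Odd time reversal thus selects the
negative sign only when $d\equiv2\pmod4$. In the dimensions $d=4m$ of Jones-Smith and
Mathur, where $d_+=d_-=2m$, each of the values $\alpha=1,-1,0$ has exactly $12m^2$
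real parameters, for the reflection and for the adjoint alike. Every $4\times4$
Grassmann representation for the reflection has $\e\eb=0$, and the first faithful one
has dimension eight.

\end{document}
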